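\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inte}{\operatorname{int}}

\title{Triangulated manifolds with prescribed homology\\ and face numbers of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"uhnel's inequalities bound the $k$-th Betti number of an $n$-vertex triangulated $d$-manifold by a polynomial of degree $k+1$ in $n$. We show that this degree is correct for every $k$ and every $d\ge 3k$: the connected sum of $b$ copies of $S^k\times S^{d-k}$ can be triangulated with $O(b^{1/(k+1)})$ vertices.

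For $d\ge5$ we also realize arbitrary finitely generated abelian groups as the homology, in degrees below $d/3$, of a closed triangulated $d$-manifold whose face numbers are all optimal up to a factor depending only on $d$. They are optimal in this sense even among pure $d$-complexes with these homology groups. The main tool is a way of performing on the order of $n^{k+1}$ surgeries on an $n$-vertex sphere without creating a vertex.
\end{abstract}

\section{Introduction}

How many vertices does a closed $d$-manifold need in order to have given homology? We measure a finitely generated abelian group $G$ by its \emph{size}
\[
\|G\|:=\operatorname{rank}G+\log_2|\operatorname{Tors}G|.
\]
Any simplicial complex $C$ with $n$ vertices has $\|H_k(C)\|=O(n^{k+1})$, and skeleta of simplices attain this order. Manifolds are much more constrained. A manifold of this kind must use a positive fraction of all $(k+1)$-sets of vertices as faces, and yet every link must be a sphere.

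We show that in degrees below $d/3$ these constraints cost only a constant factor. Throughout, $d$ is fixed and the homology is large.

\subsubsection*{Previous work}

The following generalization of Heawood's inequality was conjectured by K\"uhnel, see \cite[Conjecture 18]{Lutz} and the surveys \cite{KNsurvey,KuHeawood}.

\begin{theorem}[Novik and Swartz \cite{NS} and Murai \cite{Murai} under hypotheses on the links; Adiprasito \cite{Adi} in general]\label{thm:kuhnel}
If $M$ is a closed triangulated $d$-manifold with $n$ vertices and $1\le k<d/2$, then
\[
\binom{d+2}{k+1}\beta_k(M;\Q)\le\binom{n-d+k-2}{k+1}.
\]
\end{theorem}

One route to such bounds is the inequality $\beta_k\le\mu_k$ of Bagchi and Datta \cite{Bagchi,BD}. Here $\mu_k$ is a sum, over the vertex links, of averaged Betti numbers of induced subcomplexes. These averages form the $\tau$-vector, which Codenotti, Santos and Spreer \cite{CSS} study systematically and use to bound $f$-vectors from below. Equality $\beta=\mu$ characterizes tight triangulations.

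Constructions are far behind the bounds. For surfaces the Map Color Theorem \cite{Ringel} settles the matter. In higher dimension, the series of K\"uhnel \cite{KuBook}, of Datta and Singh \cite{DS}, and of Burton, Datta, Singh and Spreer \cite{BDSS} attain equality for $k=1$, but each has finitely many members in a given dimension. Klee and Novik \cite{KN} triangulate $S^k\times S^{d-k}$ with $2d+4$ vertices, and simplicial connected sums of their complexes have $\beta_k$ linear in $n$. To our knowledge, for no $k\ge3$ has the order $n^{k+1}$ been reached in any fixed dimension.

For general complexes the corresponding question is solved, torsion included.

\begin{theorem}[Kalai \cite{Kalai} for the lower bound, Newman \cite{Newman} for the upper bound]\label{thm:newman}
Fix $k\ge1$. For a finite abelian group $G\neq0$, the least number of vertices of a $(k+1)$-complex whose $k$-th homology has torsion subgroup $G$ is $\Theta\big((\log|G|)^{1/(k+1)}\big)$.
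\end{theorem}

Newman's proof identifies vertices at random, which does not preserve links. One can thicken a complex to a manifold afterwards, see for instance \cite{ALSY}, but this spends new vertices on every face and the gain is lost.

\subsubsection*{Outline of the paper}

Our first result shows that the exponent in Theorem~\ref{thm:kuhnel} is sharp for all $k\le d/3$.

\begin{theorem}\label{thm:A}
Let $k\ge1$ and $d\ge3k$. For every $b\ge1$, the manifold $(S^k\times S^{d-k})^{\#b}$ has a combinatorial triangulation with $O(b^{1/(k+1)})$ vertices and $O(b)$ faces. Consequently, the largest $k$-th Betti number of a closed combinatorial $d$-manifold with $n$ vertices is $\Theta(n^{k+1})$.
\end{theorem}

The second extends Theorem~\ref{thm:newman} to manifolds. It controls all homology groups and all face numbers at once.

\begin{theorem}\label{thm:B}
For every $d\ge5$ there are constants $c_d,C_d>0$ with the following property. Let $G_k$, for $1\le k<d/3$, be finitely generated abelian groups, and put
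\[
\varphi_i:=1+\sum_{1\le k<d/3}\|G_k\|^{\min\{1,\frac{i+1}{k+1}\}},\qquad 0\le i\le d.
\]
\begin{enumerate}
\item[(a)] Every pure $d$-complex with $H_k\cong G_k$ for $1\le k<d/3$ has $f_i\ge c_d\,\varphi_i$ for all $i$.
\item[(b)] There is a closed, connected, orientable combinatorial $d$-manifold with $H_k\cong G_k$ for $1\le k<d/3$, with $H_k=0$ for $d/3\le k\le d/2$, and with $f_i\le C_d\,\varphi_i$ for all $i$. It is simply connected if $G_1=0$.
\end{enumerate}
\end{theorem}

Part (a) is standard and is recalled in Section~\ref{sec:setup}. The new construction is in Section~\ref{sec:surgery}, and its idea is as follows.

We take a large box in $\R^{k+1}$ and a fixed triangulated sphere $F$, whose vertices we call colors. Each color slices the box into parallel slabs in its own direction. The vertices of our triangulation are the slabs, so their number is linear in the side length of the box. The walls between slabs are arranged to be nearly concurrent at the points of a lattice. Over a small cube around each such point we modify the fiber $F$ by a surgery that keeps all faces with at most $k$ colors. Every new face then involves at least $k+1$ independent directions, so it determines the lattice point at which it was created. Hence no face is created twice, and the result is a simplicial complex.

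Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:products} and~\ref{sec:homology}. Section~\ref{sec:consequences} draws consequences for the $\mu$-vector and for the number of homotopy types. We do not determine the best constants, and for $d/3<k\le d/2$ we obtain only a smaller exponent (Remark~\ref{rem:range}).

Two earlier ideas are related to the construction. Many independent local modifications along a grid appear in the spheres of Nevo, Santos and Wilson \cite{NSW}. Linear relations among vertex labels define the sum complexes of Linial, Meshulam and Rosenthal \cite{LMR}.

\section{Setup and lower bounds}\label{sec:setup}

\subsection{Notation and conventions}

\subsubsection*{Complexes and manifolds}

Simplicial complexes are finite, and we use the same symbol for a complex and its realization. Homology has integer coefficients, and $f_i$ counts faces of dimension $i$. Manifolds, balls and homeomorphisms are piecewise linear (PL), and triangulations of manifolds are combinatorial. Distances in $\R^m$ refer to the maximum norm, and cubes are axis-parallel. For a convex polyhedron, $\partial$ denotes the relative boundary.

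\subsubsection*{Facts from PL topology}

We use the following standard facts; see \cite[Chapters 2 and 3]{RS}, and \cite{Armstrong} for (P4).
\begin{itemize}
\item[(P1)] The closure of the complement of an $e$-ball in an $e$-sphere is a ball. Two $e$-balls meeting in an $(e-1)$-ball contained in both boundaries form a ball.
\item[(P2)] A homeomorphism between $(e-1)$-balls in the boundaries of two $e$-balls extends to the $e$-balls.
\item[(P3)] Attaching a collar $Z\times[0,1]$ to a manifold, along a compact codimension zero submanifold $Z$ of its boundary, does not change its homeomorphism type.
\item[(P4)] A triangulation of the boundary of a compact manifold extends to the manifold.
\item[(P5)] A \emph{ball complex} is a finite family of balls with disjoint interiors in which the boundary of each member is a union of members. Its union is homeomorphic, cell by cell, to the order complex of its face poset.
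\end{itemize}
A subcomplex can be made induced, without changing it, by stellar subdivision of all other faces in order of decreasing dimension.

\subsubsection*{Dual cells}

For a vertex $i$ of a complex $K$, let $D^K_i$ be its closed star in the barycentric subdivision. For a nonempty set $\sigma$ of vertices put
\[
D^K_\sigma:=\bigcap_{i\in\sigma}D^K_i,\qquad \dot D^K_\sigma:=\bigcup_{j\notin\sigma}D^K_{\sigma\cup\{j\}}.
\]
Then $D_\sigma^K\ne\emptyset$ exactly when $\sigma\in K$, and $D^K_\sigma\cap L=D^L_\sigma$ for every subcomplex $L$. If $K$ is an $r$-manifold and $\sigma\in K$, then $D^K_\sigma$ is a ball of dimension $r+1-|\sigma|$ with boundary $\dot D^K_\sigma\cup D^{\partial K}_\sigma$.

\subsection{Simple decompositions}

We describe triangulations through their duals.

\begin{definition}
Let $M$ be a closed $d$-manifold. A \emph{simple decomposition} of $M$ is a finite cover by subpolyhedra $X_v$ with the following property. Every nonempty intersection $X_\omega:=\bigcap_{v\in\omega}X_v$, $\omega\neq\emptyset$, is a ball of dimension $d+1-|\omega|$, and its boundary consists of those of its points that lie in some $X_v$ with $v\notin\omega$.
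\end{definition}

\begin{lemma}\label{lem:nerve}
The nerve of a simple decomposition of $M$ is a combinatorial triangulation of $M$.
\end{lemma}

\begin{proof}
A point $x$ lies in the interior of $X_\omega$ exactly when $\omega=\{v:x\in X_v\}$. So the nonempty $X_\omega$ form a ball complex whose face poset is opposite to that of the nerve. By (P5), $M$ is PL homeomorphic to the barycentric subdivision of the nerve. A complex that is PL homeomorphic to a PL manifold is a combinatorial manifold.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
For every $d$ there is $c>0$ such that every pure $d$-complex $C$ satisfies
\[
f_i(C)\ge c\,\|H_k(C)\|^{\min\{1,\frac{i+1}{k+1}\}},\qquad 0\le i\le d,\quad 1\le k\le d.
\]
\end{proposition}

\begin{proof}
The rank of $H_k$ is at most $f_k$. For the torsion we follow \cite{Kalai}. It equals the torsion of the cokernel of the boundary matrix $\partial_{k+1}$, so its order divides every nonzero minor of maximal size. Each column of $\partial_{k+1}$ has $k+2$ nonzero entries, all equal to $\pm1$. By Hadamard's inequality the order is at most $(k+2)^{f_k/2}$. Thus $\|H_k\|=O(f_k)$.

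For $i\ge k$, purity gives $f_k\le\binom{i+1}{k+1}f_i$. For $i<k$, write $f_k=\binom{x}{k+1}$ with real $x\ge k+1$. The Kruskal--Katona theorem in Lov\'asz's form \cite[Exercise 13.31]{Lovasz} gives $f_i\ge\binom{x}{i+1}$, which has order $f_k^{(i+1)/(k+1)}$.
\end{proof}

Since also $f_i\ge1$, this proves Theorem~\ref{thm:B}(a).

\section{Surgery without new vertices}\label{sec:surgery}

In this section $d=m+r$, where $m\ge2$ is the dimension of the box and $r\ge1$ that of the fiber.

\subsection{Slabs and regions}\label{ssec:slabs}

Let $K$ be a simplicial complex containing a triangulated $r$-sphere $F$. Let $\Phi$ be an $(r+1)$-ball glued to $K$ along $\partial\Phi=F$. The vertices of $K$ are called \emph{colors}.

A \emph{direction} is one of the linear forms
\[
\ell^{(t)}(y):=y_1+ty_2+\dots+t^{m-1}y_m,\qquad t=1,2,\dots
\]
Directions have integer coefficients, and any $m$ distinct ones are linearly independent. We give each color $i$ a direction $\ell_i$ and an \emph{offset} $\varepsilon_i\in\R$. The \emph{walls} and \emph{slabs} of color $i$ are the sets
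\[
\{y:\ell_i(y)-\varepsilon_i=a\}\qquad\text{and}\qquad S_{i,a}:=\{y:a\le\ell_i(y)-\varepsilon_i\le a+1\},\qquad a\in\Z.
\]
For an integer $q\ge1$, let $Q\subseteq[0,2q+2]^m$ be an axis-parallel box containing $[1,2q+1]^m$ in its interior.

We always assume that $1$, the offsets, and the $2m$ coordinates of the facets of $Q$ are linearly independent over $\Q$. This implies:
\begin{itemize}
\item[(GP)] The walls and the facet hyperplanes of $Q$ through any given point have linearly independent normals.
\end{itemize}
Indeed, the point lies on at most one wall of each color. A dependence among the normals could be taken rational, and evaluating it at the point would contradict the assumption.

Inside $Q\times(\Phi\cup K)$ we define the \emph{regions}
\[
Y_{(i,a)}:=(Q\cap S_{i,a})\times D^K_i,\qquad Y_J:=J\times(\Phi\cup K),
\]
one for each slab $S_{i,a}$ meeting $Q$ and one for each facet $J$ of $Q$. Let $\omega$ be a nonempty set of indices of regions, and let $\sigma$ be the set of colors occurring in $\omega$. The intersection of these regions is
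\[
Y_\omega=C_\omega\times D^K_\sigma,
\]
where $C_\omega$ is the intersection of $Q$ with the slabs and facets in $\omega$, and $D^K_\emptyset:=\Phi\cup K$.

Suppose $C_\omega\ne\emptyset$. Then each color occurs at most twice in $\omega$, and a color that occurs twice confines $C_\omega$ to a wall. By (GP),
\begin{equation}\label{eq:dim}
\dim C_\omega=m-|\omega|+|\sigma|,
\end{equation}
and $\partial C_\omega$ consists of the points of $C_\omega$ on a further facet of $Q$ or on a further wall with color in $\sigma$. Therefore, for $\sigma\neq\emptyset$,
\begin{equation}\label{eq:further}
(y,w)\in Y_\omega\text{ lies in a further region}\iff y\in\partial C_\omega\ \text{ or }\ w\in\dot D^K_\sigma.
\end{equation}

\begin{definition}
A closed $d$-manifold $M\subseteq Q\times(\Phi\cup K)$ is \emph{good} if the sets $M\cap Y_v$ form a simple decomposition of $M$.
\end{definition}

\begin{lemma}\label{lem:count}
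A good manifold has a triangulation with $O(q)$ vertices and $O(q^m)$ faces. The constants depend only on $m$, $K$ and the directions.
\end{lemma}

\begin{proof}
Take the nerve, as in Lemma~\ref{lem:nerve}. There are $O(q)$ regions. The walls meeting $Q$ and the facet hyperplanes form an arrangement with $O(q^m)$ vertices. Every nonempty $C_\omega$ contains such a vertex, and a point lies in $C_\omega$ for a bounded number of sets $\omega$.
\end{proof}

\begin{lemma}\label{lem:sphere}
The sphere $\partial(Q\times\Phi)=(\partial Q\times\Phi)\cup(Q\times F)$ is good.
\end{lemma}

\begin{proof}
The regions cover this sphere. If $\sigma\ne\emptyset$, it meets $Y_\omega$ in $C_\omega\times D^F_\sigma$. When nonempty, this is a ball, with the right dimension by \eqref{eq:dim} and the right boundary by \eqref{eq:further}. If $\sigma=\emptyset$, the intersection is $C_\omega\times\Phi$, where $C_\omega$ is empty or a face of $Q$ of codimension $|\omega|$. Its boundary $(\partial C_\omega\times\Phi)\cup(C_\omega\times F)$ is again the part lying in further regions.
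\end{proof}

\subsection{Templates and sites}

A template specifies how the fiber is modified, and a site specifies where.

\begin{definition}
A \emph{template} is a pair $(P,A)$, where $P$ is a triangulated $(r+1)$-manifold, with the following properties.
\begin{itemize}
\item $\partial P=A\cup A'$, where the subcomplexes $A$ and $A'$ are $r$-manifolds with $A\cap A'=\partial A=\partial A'$.
\item Every face of $P$ with fewer than $m$ vertices lies in $\partial A$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:template}
Let $B$ and $B'$ be triangulated balls with $\dim B+\dim B'=r+1$, all of whose interior faces have at least $m$ vertices. Triangulate the product cell complex $P=B\times B'$ without new vertices, and put $A=\partial B\times B'$. A face with fewer than $m$ vertices projects to boundary faces of both factors, so it lies in $\partial B\times\partial B'=\partial A$. Thus $(P,A)$ is a template.
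\end{example}

\begin{definition}
Let $(P,A)$ be a template such that $P$ is a subcomplex of $K$ whose colors have distinct directions. A \emph{site} for $P$ is a cube $U\subseteq\inte Q$ with the following properties.
\begin{itemize}
\item For each color $i$ of $P$, exactly one wall $H_i$ of color $i$ meets $U$.
\item Any $m$ of the walls $H_i$ meet in a point of $\inte U$.
\end{itemize}
\end{definition}

We need to know how the boundary of a site cuts the cells of the arrangement $\{H_i\}$.

\begin{lemma}\label{lem:polyhedron}
Let $U$ be a cube. Let $C$ be an unbounded convex polyhedron that has a vertex and whose vertices all lie in $\inte U$. Then $C\cap\partial U$ is a ball of dimension $\dim C-1$ with boundary $\partial C\cap\partial U$.
\end{lemma}

\begin{proof}
We use induction on $\dim C$, the case of a ray being clear. Every nonempty face $E$ of $C$ contains a vertex. So $E\cap U$ is a polytope of dimension $\dim E$ with boundary $(\partial E\cap U)\cup(E\cap\partial U)$, and $E\cap\partial U$ is empty exactly when $E$ is bounded.

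By induction, the sets $E\cap U$ for proper faces $E$, together with the sets $E\cap\partial U$ for unbounded proper faces $E$, form a ball complex with union $\partial C\cap U$. Truncate $C$ to a polytope by one hyperplane beyond all its vertices. Our ball complex has the same face poset as the boundary of this polytope with the new facet removed. By (P5) and (P1), $\partial C\cap U$ is a ball of dimension $\dim C-1$ with boundary $\partial C\cap\partial U$. The closure of its complement in the sphere $\partial(C\cap U)$ is $C\cap\partial U$, and (P1) finishes the proof.
\end{proof}

\subsection{The surgery lemma}

\begin{lemma}\label{lem:surgery}
Let $M$ be good and let $U$ be a site for a template $(P,A)$. Put
\[
R:=U\times A,\qquad R':=(\partial U\times P)\cup(U\times A').
\]
Assume that
\begin{enumerate}
\item[(i)] $M\cap(U\times P)=R$;
\item[(ii)] if $Y_\omega$ meets $U\times P$ and the color set of $\omega$ is not a face of $A$, then $Y_\omega\cap M=\emptyset$.
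\end{enumerate}
Then $M':=\overline{M\setminus R}\cup R'$ is good.
\end{lemma}

\begin{proof}
The $d$-manifolds $R$ and $R'$ are complementary in $\partial(U\times P)$, with common boundary $\partial R=(\partial U\times A)\cup(U\times\partial A)$. By (i), $M'$ is a closed $d$-manifold. It is covered by the regions because $R'\subseteq Q\times K$.

Fix $\omega$, with color set $\sigma$, and put $e:=d+1-|\omega|$. If $Y_\omega$ misses $U\times P$, then $M'\cap Y_\omega=M\cap Y_\omega$ and there is nothing to prove. So assume that it meets $U\times P$. Then $\omega$ contains no facet of $Q$, and $\sigma$ is a nonempty face of $P$.

Moreover $C_\omega\cap U=C\cap U$, where $C$ is obtained by intersecting, over $i\in\sigma$, either the wall $H_i$ or one of its closed half-spaces. Put
\[
c:=C\cap U,\qquad c_0:=C\cap\partial U.
\]
The minimal faces of $C$ are intersections of $\min\{m,|\sigma|\}$ of the walls $H_i$. Since $P$ has at least $m$ colors, every nonempty face of $C$ meets $\inte U$. In particular $c$ is a ball of dimension $m-|\omega|+|\sigma|$. For $c_0$ there are two possibilities.
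\begin{itemize}
\item If $|\sigma|\ge m$, then $C$ has vertices, and they lie in $\inte U$. By Lemma~\ref{lem:polyhedron}, $c_0$ is empty or a ball of codimension zero in $\partial c$.
\item If $|\sigma|<m$, then $C$ is a cone with apex at a point of $\inte U$, and $c_0$ is the link of this point in $C$. So $c_0$ is a ball or a sphere, again of codimension zero in $\partial c$.
\end{itemize}

We drop the subscript $\sigma$ from dual cells and write
\begin{align*}
Z&:=Y_\omega\cap R=c\times D^A,\\
Z'&:=Y_\omega\cap R'=(c_0\times D^P)\cup(c\times D^{A'}),\\
\Gamma&:=Y_\omega\cap\partial R=(c_0\times D^A)\cup(c\times D^{\partial A}).
\end{align*}
Let $O:=Y_\omega\cap\overline{M\setminus R}$. The old cell is $X=O\cup Z$ and the new cell is $X'=O\cup Z'$, with $O\cap Z=O\cap Z'=\Gamma$. We first show that $X'$ is empty or an $e$-ball.

\medskip\noindent\emph{Case 1: $\sigma\notin A$.}
By (ii), $X'=Z'$. By the definition of a template, $|\sigma|\ge m$, so $c_0$ is empty or a ball. Hence each of $c_0\times D^P$ and $c\times D^{A'}$ is empty or an $e$-ball. If both are nonempty, they meet in the $(e-1)$-ball $c_0\times D^{A'}$, which lies in both boundaries. By (P1), $X'$ is empty or an $e$-ball.

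\medskip\noindent\emph{Case 2: $\sigma\in A\setminus\partial A$.}
Again $|\sigma|\ge m$, and now $D^{A'}=D^{\partial A}=\emptyset$. If $c_0=\emptyset$, then $Z'=\Gamma=\emptyset$. As $X$ is connected and $Z\neq\emptyset$, we get $O=\emptyset$, so $X'=\emptyset$. Otherwise $Z=c\times D^A$ and $Z'=c_0\times D^P$ are $e$-balls, and both contain the $(e-1)$-ball $\Gamma=c_0\times D^A$ in their boundaries.

\medskip\noindent\emph{Case 3: $\sigma\in\partial A$.}
The balls $D^A$ and $D^{A'}$ meet in the common boundary ball $D^{\partial A}$, and their union is a ball in $\partial D^P$. Three applications of (P2) give a homeomorphism
\[
(D^P;\,D^A,\,D^{A'})\cong D^{\partial A}\times\big([0,1]^2;\ [0,1]\times\{0\},\ \{0\}\times[0,1]\big).
\]
In these coordinates,
\[
\Gamma\cong D^{\partial A}\times\big((c\times\{0\})\cup(c_0\times[0,1])\big),\qquad (Z',\Gamma)\cong\Gamma\times([0,1],\{0\}).
\]
By (P3), $\Gamma$ is an $(e-1)$-ball. So $Z$ and $Z'$ are again $e$-balls containing the ball $\Gamma$ in their boundaries.

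\medskip
In Case 2 with $c_0\ne\emptyset$, and in Case 3, (P2) gives a homeomorphism $Z\to Z'$ fixing $\Gamma$. It extends by the identity on $O$ to a homeomorphism $X\to X'$. Thus $X'$ is an $e$-ball.

It remains to show that a point $x\in X'$ lies in $\partial X'$ if and only if it lies in a further region. For $x\in O$ this follows from the same property of $X$, by the homeomorphism just constructed.

Let $x\in Z'\setminus\Gamma$, so that $X'$ and $Z'$ agree near $x$. The boundary of the $(e+1)$-ball $c\times D^P$ is the $e$-sphere $Z\cup Z'\cup\dot Z$, where
\[
\dot Z:=\big((\partial C\cap U)\times D^P\big)\cup\big(c\times\dot D^P\big).
\]
By \eqref{eq:further}, $x$ lies in a further region if and only if $x\in\dot Z$. If $x\notin\dot Z$, then $x$ avoids the closed set $Z\cup\dot Z$. So $Z'$ contains a neighborhood of $x$ in the sphere, and $x\notin\partial Z'$.

Conversely, the points $(y,w)$ of $\dot Z$ with $y\in\inte U$ and $w\notin\partial P$ are dense in $\dot Z$. This is because every nonempty face of $C$ meets $\inte U$, and the interior of every dual cell of $P$ avoids $\partial P$. Such points are not in $Z'$. So if $x\in\dot Z$, then $x$ is a limit of points of the sphere outside $Z'$, and $x\in\partial Z'$.
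\end{proof}

\subsection{Many surgeries at once}

\begin{theorem}\label{thm:construction}
Let $(P_1,A_1),\dots,(P_h,A_h)$ be templates in $K$. Put $W_0:=\Phi$ and $W_j:=W_{j-1}\cup P_j$, and assume that
\[
P_j\cap W_{j-1}=A_j\subseteq\partial W_{j-1}\qquad\text{for all }j.
\]
For each $j$ let $\mathcal U_j$ be a set of sites for $P_j$, any two of which differ by a translation in $2\Z^m$. Put
\[
N_0:=Q\times\Phi,\qquad N_j:=N_{j-1}\cup\bigcup_{U\in\mathcal U_j}U\times P_j,
\]
and assume that $U\times A_j\subseteq N_{j-1}$ for all $j$ and all $U\in\mathcal U_j$. Then $N_h$ is a $(d+1)$-manifold with good boundary. In particular, $\partial N_h$ has a triangulation with $O(q)$ vertices and $O(q^m)$ faces.
\end{theorem}

\begin{proof}
Let $U$ and $U+z$ be distinct sites in $\mathcal U_j$, and let $\sigma$ be a set of at least $m$ colors of $P_j$. Some $i\in\sigma$ has $\ell_i(z)\ne0$, and then $|\ell_i(z)|\ge2$. The slabs of color $i$ that meet $U$ are $S_{i,a-1}$ and $S_{i,a}$ for some $a$. For $U+z$ these two indices are shifted by $\ell_i(z)$. So no slab of color $i$ meets both sites. It follows that the sites in $\mathcal U_j$ are disjoint, and that
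\begin{itemize}
\item[$(*)$] if $\omega$ involves at least $m$ colors of $P_j$, then $C_\omega$ meets at most one site in $\mathcal U_j$.
\end{itemize}

We add the blocks $U\times P_j$ one at a time, in order of increasing $j$. By Lemma~\ref{lem:sphere}, $N_0$ has good boundary. Suppose the union $N$ built so far is a manifold with good boundary, and let $U\times P_j$ be the next block.

The block is disjoint from the other blocks with the same $j$, so it meets $N$ exactly in $U\times A_j$. This set lies in the boundary of $Q\times W_{j-1}$. Hence it lies in the boundary of the codimension zero submanifold $N_{j-1}$, and so in $\partial N$. This is condition (i) of Lemma~\ref{lem:surgery} for $M=\partial N$. It also shows that $N\cup(U\times P_j)$ is a manifold with boundary $M'$.

For condition (ii), suppose $Y_\omega$ meets $U\times P_j$ and has color set $\sigma\in P_j\setminus A_j$. Then $\sigma$ is not a face of the subcomplex $W_{j-1}\cap K$, so $Y_\omega$ misses $N_{j-1}$. Also $|\sigma|\ge m$, so by $(*)$ it misses the other blocks with the same $j$. Thus Lemma~\ref{lem:surgery} applies and the induction continues. The last claim is Lemma~\ref{lem:count}.
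\end{proof}

\section{Connected sums of sphere products}\label{sec:products}

A single template suffices here. Theorem~\ref{thm:A} rests on the case $m=k+1$ of the next statement.

\begin{theorem}\label{thm:products}
Let $2\le m\le k+1$ and $d\ge k+2m-2$. For every $b\ge1$, the manifold $(S^k\times S^{d-k})^{\#b}$ has a triangulation with $O(b^{1/m})$ vertices and $O(b)$ faces.
\end{theorem}

\begin{proof}
Put $r:=d-m$ and $l:=r+1-k$, so that $l\ge m-1$. By Example~\ref{ex:template}, the product of simplices $P=\Delta^k\times\Delta^l$ with $A=\partial\Delta^k\times\Delta^l$ is a template.

Let $\Phi$ be a second copy of $\Delta^k\times\Delta^l$, glued to $P$ by the identity of $A$. Then $\Phi\cup P\cong S^k\times\Delta^l$. Triangulate $F=\partial\Phi$ like $\partial P$, and subdivide outside $A$ so that $A$ is induced in $F$. Then $K:=F\cup P$ is a simplicial complex.

Give the colors distinct directions. Choose $0<\delta<1/2$ such that all $|\ell_i|$ are less than $1/4$ on $[-\delta,\delta]^m$. Choose the offsets so small that any $m$ of the hyperplanes $\ell_i=\varepsilon_i$ meet in the interior of this cube. Let $q:=\lceil b^{1/m}\rceil$. The set of walls of each color is invariant under $\Z^m$, so every cube
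\[
z+[-\delta,\delta]^m,\qquad z\in\{2,4,\dots,2q\}^m,
\]
is a site. Select $b$ of them. By Theorem~\ref{thm:construction}, the boundary of
\[
N=(Q\times\Phi)\cup\bigcup_U U\times P
\]
has a triangulation with $O(q)=O(b^{1/m})$ vertices and $O(q^m)=O(b)$ faces.

To identify $N$, cut $Q$ repeatedly by axis-parallel hyperplanes into $b$ boxes, each containing one selected site in its interior. Each cut splits the manifold along a properly embedded $d$-ball. So $N$ is a boundary connected sum of $b$ manifolds $(Q'\times\Phi)\cup(U\times P)$, where $Q'$ is a box with $U\subseteq\inte Q'$. Such a manifold is $U\times(\Phi\cup P)$ with a collar attached along $\partial U\times\Phi$. By (P3) it is homeomorphic to
\[
U\times S^k\times\Delta^l\cong S^k\times\Delta^{d+1-k}.
\]
Hence $\partial N\cong(S^k\times S^{d-k})^{\#b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $m=k+1$ the condition in Theorem~\ref{thm:products} is $d\ge3k$. Given a large $n$, take $b=\lfloor cn^{k+1}\rfloor$ with $c>0$ small, and subdivide facets until there are exactly $n$ vertices. The opposite bound is $\beta_k\le\binom n{k+1}$.
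\end{proof}

\section{Manifolds with prescribed homology}\label{sec:homology}

To create torsion we attach $k$-handles for the generators of a presentation and $(k+1)$-handles for its relations. The site of a relation must lie inside the sites of its generators. So we first draw the presentation in $\R^m$ with very short edges.

\subsection{Periodic presentations}

A \emph{periodic system} consists of a set of \emph{generators} and a set of \emph{relations}, where each relation is a nonempty signed sum of distinct generators. Generators and relations together are called \emph{nodes}, and each node $u$ has a position $p(u)\in\R^m$. Different nodes may have the same position. The group $2\Z^m$ acts on the system with finitely many orbits of nodes, translating the positions.

The \emph{graph} of the system joins each relation to the generators occurring in it. A \emph{subsystem} is a finite set $\mathcal G$ of generators together with a finite set $\mathcal R$ of relations among them. It \emph{resolves} a group $G$ if the natural map $\Z^{\mathcal R}\to\Z^{\mathcal G}$ is injective with cokernel isomorphic to $G$.

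\begin{lemma}\label{lem:system}
There is a number $t=t(m)$ such that for every $0<\eta<1$ some periodic system has the following properties.
\begin{enumerate}
\item[(a)] Its graph has degrees at most $t$, and adjacent nodes are at distance at most $\eta$.
\item[(b)] The quotient of its graph by $2\Z^m$ is connected and has no multiple edges.
\item[(c)] For every $q$, every group $G$ with $2\|G\|\le q^m$ is resolved by a subsystem positioned in $[2,2q]^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each $z\in2\Z^m$ place three generators. Also place at $z$, as relations, all nonempty signed sums of distinct generators located at $z$ or at its $2m$ neighbors in the grid. The degrees are bounded in terms of $m$, and the quotient graph is connected.

As in \cite{Newman}, where the idea is credited to Speyer, we encode a cyclic group by the binary expansion of its order. Let $n\ge2$ have binary digits $1,e_1,\dots,e_L$, read from the left. Consider a path $z_0,\dots,z_L$ in the grid, and call the generators at $z_j$ by the names $x_j,y_j,y'_j$. Use all of them except $y'_0$, with the relations
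\[
y_0-x_0;\qquad x_j-x_{j-1},\quad y'_j-y_{j-1},\quad y_j-y'_j-y_{j-1}-e_jx_j\quad(1\le j\le L);\qquad y_L.
\]
All relations but the last successively eliminate the generators other than $x_0$, and give $y_j=2y_{j-1}+e_jx_0$. The last one then becomes $nx_0$. So this subsystem resolves $\Z/n$, using $L+1\le2\log_2n$ grid points. The group $\Z$ needs one generator and no relation.

Write $G$ as a direct sum of cyclic groups, and place the summands on disjoint segments of a Hamiltonian path in the grid $\{2,4,\dots,2q\}^m$. This gives (c).

Finally, fix a large integer $a$ and subdivide every edge of the graph as follows. If $g$ occurs in the relation $\rho$, introduce new generators $g_1,\dots,g_a$ and new relations $g_1-g,\ g_2-g_1,\ \dots,\ g_a-g_{a-1}$, and replace $g$ by $g_a$ in $\rho$. Space the new nodes evenly on the segment from $p(g)$ to $p(\rho)$. They have degree two, and subdivided subsystems resolve the same groups as before. For large $a$ we obtain (a). Two neighbors of one node are then at distance less than $2$, so they lie in different orbits. This gives (b).
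\end{proof}

\subsection{Templates for generators and relations}

Fix $d\ge5$ and $1\le k<d/3$. Put
\[
m:=k+1,\qquad s:=d-2k-1,\qquad r:=d-m=k+s.
\]
Then $s\ge k$ and $s\ge2$. Nothing in this subsection depends on the group to be realized.

\subsubsection*{The two models}

Let $t$ be as in Lemma~\ref{lem:system}. For $n\ge2$, let $B^n$ be the stacked $n$-ball with facets $\{j,j+1,\dots,j+n\}$, where $j$ runs through a long interval. Its interior faces have at least $n$ vertices. We take the interval long enough for $\partial B^n$ to contain $t$ pairwise disjoint facets, which we mark. By Example~\ref{ex:template}, after triangulation without new vertices, both of the following are templates:
\begin{align*}
\text{the \emph{generator model}}\quad&P=\Delta^k\times B^{s+1},&A&=\partial\Delta^k\times B^{s+1};\\
\text{the \emph{relation model}}\quad&P=B^{k+1}\times\Delta^s,&A&=\partial B^{k+1}\times\Delta^s.
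\end{align*}
In each model the marked facets give $t$ disjoint copies of $\Delta^k\times\Delta^s$ in $\partial P$. They lie in $A'$ in the generator model, and in $A$ in the relation model.

\subsubsection*{The constants}

Let $\nu$ bound the number of vertices of both models. We will use only the directions $\ell^{(1)},\dots,\ell^{(2\nu)}$. Choose $0<\delta<1/2$ such that all of them have absolute value less than $1/4$ on $[-\delta,\delta]^m$. Then choose $0<\eta<\delta/4$ with the following property: any $m$ hyperplanes with distinct directions from this list, each within distance $2\eta$ of a point $p$, meet at distance less than $\delta/2$ from $p$. Fix a periodic system as in Lemma~\ref{lem:system} for this $\eta$.

\subsubsection*{Gluing the models}

For each orbit of nodes take one copy of the corresponding model, called a \emph{piece}, and orient both of its factors. We write $(P_u,A_u)$ for the piece of the orbit of $u$.

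Consider an edge of the quotient graph, joining a relation $\rho$ to a generator $g$. Glue a marked copy of $\Delta^k\times\Delta^s$ in $P_\rho$ to one in $P_g$ by a product $\alpha\times\alpha'$ of simplicial isomorphisms. Different edges use different copies, and we call the glued copies \emph{ports}. Give the marked facet of $B^{k+1}$ its boundary orientation, and choose $\alpha$ to have degree equal to the sign of $g$ in $\rho$. Then choose $\alpha'$ so that the orientations of the two pieces fit together. Both choices are possible since $k,s\ge1$.

The result is an oriented $(r+1)$-manifold $T$. Two pieces meet in at most one port, so $T$ is a polytopal complex. We triangulate it by pulling its vertices in some order. This adds no vertices, so every piece becomes a template. Pieces of the same kind are disjoint.

Let $E\subseteq\partial T$ be the union of all $A_g$ and of the closures of all $A_\rho$ with their ports removed. These parts are glued along the sets $\partial\Delta^k\times\Delta^s$ of the ports, so $E$ is an $r$-manifold. The closure $E'$ of $\partial T\setminus E$ consists of one part in each piece, namely
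\[
\Delta^k\times(\partial B^{s+1}\text{ with some marked open facets removed})\qquad\text{or}\qquad B^{k+1}\times\partial\Delta^s.
\]
These parts are glued along the sets $\Delta^k\times\partial\Delta^s$ of the ports. They are connected because $s\ge2$.

\begin{lemma}\label{lem:ball}
There is an $(r+1)$-ball $\Phi$ containing a copy of $T$ in such a way that the copy of $E$ lies in $\partial\Phi$.
\end{lemma}

\begin{proof}
Choose a spanning tree of the quotient graph. Then $T$ is a ball with one $1$-handle for each edge outside the tree, whose cocore is the port of that edge. The fundamental cycle of such an edge can be followed by a closed curve in $\inte E'$. This curve crosses the boundary of that port once, transversally, and misses the ports of the other edges outside the tree.

Since $r\ge3$, the curves can be taken simple and disjoint. They have product neighborhoods because $\partial T$ is orientable. Attach a $2$-handle along each of them, inside $\inte E'$. These handles cancel the $1$-handles \cite[Chapter 6]{RS}, so the result is a ball. The set $E$ stays in its boundary.
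\end{proof}

Glue $\Phi$ to $T$ along $E$, and call the result $W$. It is orientable, as we see by orienting $T$ oppositely to its copy in $\Phi$. By (P4), the triangulation of $E$ extends to $F:=\partial\Phi$, and we may assume that $E$ is induced in $F$. Then $K:=F\cup T$ is a simplicial complex.

List the generator pieces first and the relation pieces afterwards. A generator piece meets $\Phi$ exactly in $A_g$. A relation piece meets the union of $\Phi$ and the generator pieces exactly in $A_\rho$, which lies in the boundary of that union. So this list of templates satisfies the first hypothesis of Theorem~\ref{thm:construction}.

\subsubsection*{Directions and offsets}

A color of $T$ lies in at most two pieces, so it shares a piece with fewer than $2\nu$ other colors. We can therefore assign directions from our list greedily, so that they are distinct within each piece. The other colors of $K$ receive the direction $\ell^{(1)}$.

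For each color $i$ of $T$ choose a node $u$ with $i\in P_u$. Choose $\varepsilon_i$ so that a wall of color $i$ passes at distance less than $\eta$ from $p(u)$. These are open conditions, so the offsets can be taken independent as required in Section~\ref{ssec:slabs}. By periodicity, the same estimate holds at every node in the orbit of $u$. If $i$ lies in a second piece, every node in the orbit of that piece is adjacent to a node in the orbit of $u$. Hence:
\begin{itemize}
\item[$(**)$] for every node $u$ and every color $i$ of $P_u$, a wall of color $i$ passes within distance $2\eta$ of $p(u)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proposition}\label{prop:one}
Let $d\ge5$ and $1\le k<d/3$, and let $G\neq0$ be a finitely generated abelian group. There is a closed, connected, orientable triangulated $d$-manifold $M$ with $O(\|G\|^{1/(k+1)})$ vertices and $O(\|G\|)$ faces such that $H_k(M)\cong G$, and $H_i(M)=0$ for all other $i$ with $1\le i\le d/2$. If $k\ge2$, it is simply connected.
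\end{proposition}

\begin{proof}
Let $q:=\lceil(2\|G\|)^{1/m}\rceil$, and take a subsystem $(\mathcal G,\mathcal R)$ in $[2,2q]^m$ that resolves $G$. For each of its nodes $u$, let $U_u$ be the cube with center $p(u)$, of radius $\delta$ if $u$ is a generator and of radius $\delta/2$ if $u$ is a relation.

Each direction varies by less than $1/2$ on $U_u$, so at most one wall of each color meets it. By $(**)$ and the choice of $\eta$, the cube $U_u$ is a site for $P_u$. Sites of nodes in the same orbit differ by translations in $2\Z^m$.

If $g$ occurs in $\rho\in\mathcal R$, then $g\in\mathcal G$ and $U_\rho\subseteq\inte U_g$. As $A_\rho$ consists of a part of $F$ and of the ports of $P_\rho$, it follows that
\[
U_\rho\times A_\rho\subseteq(Q\times\Phi)\cup\bigcup_{g\in\mathcal G}U_g\times P_g.
\]
So Theorem~\ref{thm:construction} applies to
\[
N:=(Q\times\Phi)\cup\bigcup_{u\in\mathcal G\cup\mathcal R}U_u\times P_u.
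\]
It gives a triangulation of $M:=\partial N$ with $O(q)$ vertices and $O(q^m)$ faces. The constants do not depend on $G$, because $K$ and the directions do not. Since $\|G\|\ge1$, these are the stated bounds.

The manifold $N$ is orientable, since it has codimension zero in $Q\times W$. It is obtained from the ball $Q\times\Phi$ by attaching
\begin{itemize}
\item a $k$-handle $\Delta^k\times(U_g\times B^{s+1})$ for each $g\in\mathcal G$, and then
\item a $(k+1)$-handle $B^{k+1}\times(U_\rho\times\Delta^s)$ for each $\rho\in\mathcal R$.
\end{itemize}
The attaching sphere of the handle of $\rho$ is a copy of $\partial B^{k+1}$. For each $g$ occurring in $\rho$ it runs once over the handle of $g$, parallel to the core, with degree equal to the sign of $g$ in $\rho$. The rest of it lies in $Q\times\Phi$. Thus the reduced chain complex of this handle decomposition is $\Z^{\mathcal R}\to\Z^{\mathcal G}$, in degrees $k+1$ and $k$. We conclude that $\tilde H_k(N)\cong G$ and that all other reduced homology of $N$ vanishes.

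Turning the decomposition upside down, $N$ is obtained from a collar on $M$ by attaching handles of index at least $d-k$. So $H_i(M)\cong H_i(N)$ for $i\le d-k-2$. This covers all $i\le d/2$, because $d\ge2k+3$. Since $d-k\ge3$, we also have $\pi_1(M)\cong\pi_1(N)$, and this group is trivial for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
For each $k$ with $G_k\ne0$, let $M_k$ be the manifold of Proposition~\ref{prop:one}. Its face numbers satisfy both $f_i=O(\|G_k\|)$ and
\[
f_i\le f_0^{\,i+1}=O\big(\|G_k\|^{(i+1)/(k+1)}\big).
\]
Take the simplicial connected sum of all $M_k$, or the boundary of a $(d+1)$-simplex if there are none. Under connected sums of orientable manifolds, homology in degrees $1,\dots,d-1$ is additive and face numbers are subadditive. A connected sum of simply connected manifolds is simply connected.
\end{proof}

\section{The $\mu$-vector and further consequences}\label{sec:consequences}

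Recall from \cite{CSS} that, for a complex $L$ with vertex set $V$ and a fixed field,
\[
\tau_i(L)=\frac1{|V|+1}\sum_{X\subseteq V}\frac{\tilde\beta_i(L[X])}{\binom{|V|}{|X|}},\qquad\text{and}\qquad\mu_k(M)=\sum_v\tau_{k-1}(\lk_M(v)).
\]
Every triangulated manifold satisfies $\beta_k\le\mu_k$ \cite{Bagchi,BD}. Our examples show that bounding $\beta_k$ in terms of $n$ through this inequality loses only a constant factor.

\begin{corollary}
Let $k\ge1$ and $d\ge3k$. There is $c>0$ such that for all large $n$ some closed $n$-vertex combinatorial $d$-manifold $M$ satisfies, over every field,
\[
c\binom n{k+1}\le\beta_k(M)\le\mu_k(M)\le\binom n{k+1}.
\]
\end{corollary}

\begin{proof}
The first inequality holds for the manifolds of Theorem~\ref{thm:A}. For the last one, note that $\tilde\beta_{k-1}(L[X])\le f_{k-1}(L[X])$. The weights of all sets $X$ containing a given $k$-set add up to $1/(k+1)$. So $\tau_{k-1}(L)\le f_{k-1}(L)/(k+1)$, and summing over the vertex links gives $\mu_k(M)\le f_k(M)$.
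\end{proof}

\begin{corollary}
Let $d\ge5$ and $1\le k<d/3$. There is $c>0$ such that, for all large $n$, every abelian group of order at most $2^{cn^{k+1}}$ is the $k$-th homology group of a closed $(k-1)$-connected combinatorial $d$-manifold with $n$ vertices. In particular, closed $n$-vertex combinatorial $d$-manifolds realize $2^{\Omega(n^{\lceil d/3\rceil})}$ homotopy types.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:one} and the Hurewicz theorem, using a sphere for the trivial group, and subdivide facets to reach $n$ vertices. For the count, take $k=\lceil d/3\rceil-1$ and use the cyclic groups.
\end{proof}

\begin{remark}\label{rem:range}
The hypothesis $d\ge3k$ enters Theorem~\ref{thm:A} at one point: both factors of the template $\Delta^k\times\Delta^{d-2k}$ need at least $k+1$ vertices. For $d/3<k\le d/2$ and $d\ge4$, Theorem~\ref{thm:products} with $m=\lfloor(d-k)/2\rfloor+1$ gives
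\[
\beta_k=\Omega\big(n^{\lfloor(d-k)/2\rfloor+1}\big).
\]
Our method does not reach the exponent $k+1$ in that range, and it does not produce tight triangulations.
\end{remark}

\end{document}
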